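\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{restA}{Theorem~\ref{thm:edge} (restated)}
\newtheorem*{restB}{Theorem~\ref{thm:circ} (restated)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{center}
{\bf\Large Edge-transitive and circulant direct products of graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the direct product $X\times Y$ of two graphs, two pairs are adjacent when they are adjacent in both coordinates. Hammack, Imrich and Klav\v zar [J. Algebraic Combin. 43 (2016), 837--850] characterized the finite connected non-bipartite direct products that are edge-transitive. For bipartite $Y$ they conjectured that $X\times Y$ is edge-transitive exactly when $X\times K_2$ and $Y$ are edge-transitive and one of them is arc-transitive. We show that this holds for all locally finite graphs without isolated vertices. We also determine when the direct product of two circulants is a circulant, which answers a question of George and Sanders.
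\end{abstract}

\section{Introduction}

Throughout, graphs are nonempty, undirected and locally finite, and they have neither multiple edges nor isolated vertices. Loops and infinite vertex sets are allowed. We write $x\sim y$ for adjacency, $N(x)$ for the set of neighbours of $x$, and $d$ for distance. The {\em direct product} $X\times Y$ has vertex set $V(X)\times V(Y)$, with $(x,y)\sim(x',y')$ if and only if $x\sim x'$ and $y\sim y'$. The product $B(X)=X\times K_2$ is the {\em canonical double cover} of $X$. Two vertices are {\em twins} if their neighbourhoods are equal, and a graph is {\em twin-free} if no two distinct vertices are twins.

A basic question about a product is whether its symmetry is inherited by the factors. Finite connected non-bipartite graphs have unique prime factorization, by a theorem of McKenzie \cite{McK}, and in the twin-free case their automorphisms permute the prime factors (see \cite{Handbook}). Hammack, Imrich and Klav\v zar \cite{HIK} proved that the direct product of two finite connected non-bipartite graphs is edge-transitive if and only if both factors are edge-transitive and one is arc-transitive, or one factor is edge-transitive and the other is a complete graph with a loop at every vertex.

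For bipartite graphs unique factorization fails, and so does this criterion. For example, if $X$ is a long path with a loop at each end, then $X\times K_2$ is a cycle. Hammack and Imrich \cite{HI} showed that for vertex-transitivity the remedy is to replace $X$ by $B(X)$. For edge-transitivity, a sufficient condition of the same kind was given in \cite{HIK} and conjectured to be necessary.

\begin{conjecture}[\cite{HIK}]\label{conj}
Let $X$ and $Y$ be finite connected graphs such that $X$ has an odd cycle and $Y$ is bipartite. If $X\times Y$ is edge-transitive, then $B(X)$ and $Y$ are edge-transitive and at least one of them is arc-transitive.
\end{conjecture}

Recent papers on automorphisms of direct products, such as \cite{WG,WQX}, study when all automorphisms of a product come from the factors. Conjecture~\ref{conj} makes no assumption of this kind. Our first theorem proves the conjecture, without requiring the graphs to be finite or connected.

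\begin{theorem}\label{thm:edge}
Let $X$ be a graph and let $Y$ be a bipartite graph. Then $X\times Y$ is edge-transitive if and only if $B(X)$ and $Y$ are edge-transitive and at least one of them is arc-transitive.
\end{theorem}

A {\em circulant} is a finite graph with an automorphism that permutes the vertices in a single cycle. Equivalently, it is isomorphic to a graph $\Cay(\ZZ_n,S)$, where $S=-S\subseteq\ZZ_n$ and $x\sim y$ means $y-x\in S$. Broere and Hattingh \cite{BH} showed that the direct product of two circulants of coprime orders is a circulant. George and Sanders \cite{GS} asked when a direct product of circulants is a circulant. They settled the case of complete graphs, and showed that the product of two bipartite circulants is a circulant if the greatest common divisor of their orders is $2$.

We prove that, once twins and repeated components are discarded, these two constructions are the only ones. The {\em reduced order} $\rho(X)$ of a circulant $X$ is the number of twin classes in one of its components. Thus
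\[
\rho(\Cay(\ZZ_n,S))=\frac{|\langle S\rangle|}{|\{t\in\ZZ_n : S+t=S\}|}.
\]

\begin{theorem}\label{thm:circ}
Let $X$ and $Y$ be circulants. Then $X\times Y$ is a circulant if and only if either $\gcd(\rho(X),\rho(Y))=1$, or $X$ and $Y$ are both bipartite and $\gcd(\rho(X),\rho(Y))=2$.
\end{theorem}

On the way we extend the theorem of Hammack and Imrich for a bipartite factor to locally finite graphs (Theorem~\ref{thm:vertex}). We also treat circulant products whose factors are not assumed to be circulants (Theorem~\ref{thm:factors}). All the proofs regard $X\times Y$ as a product of the two bipartite graphs $B(X)$ and $Y$, taken one side at a time. Unlike the direct product, this product has unique prime factorization for connected twin-free bipartite graphs.

\section{Preliminaries}

A {\em bigraph} is a bipartite graph $P$ together with an ordered bipartition $(P_0,P_1)$ into two {\em sides}. Exchanging the sides gives the bigraph $P^T$. For bigraphs, $P\cong Q$ means that there is an isomorphism taking $P_0$ to $Q_0$. If the sides are to be ignored, we say {\em isomorphic as graphs}. We call $P$ {\em self-dual} if $P\cong P^T$.

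The product $P\otimes Q$ is the bigraph with sides $P_0\times Q_0$ and $P_1\times Q_1$, in which $(p,q)\sim(p',q')$ if and only if $p\sim p'$ and $q\sim q'$. Up to isomorphism it is associative and commutative, with identity $K_2$. The sets of vertices with a given $P$-coordinate form the {\em $P$-partition} of $P\otimes Q$, and $P$ is the quotient graph with respect to this partition.

We regard $B(X)$ as a bigraph with sides $V(X)\times\{0\}$ and $V(X)\times\{1\}$. It is self-dual, and it is connected when $X$ is connected and non-bipartite. If $Y$ is a bigraph, then the map $(x,y)\mapsto((x,i),y)$, for $y\in Y_i$, gives an identification
\begin{equation}\label{eq:main}
X\times Y=B(X)\otimes Y.
\end{equation}

If $P$ and $Q$ are connected bigraphs, then in $P\otimes Q$ we have
\begin{equation}\label{eq:dist}
d((p,q),(p',q'))=\max\{d(p,p'),d(q,q')\},
\end{equation}
because the two distances on the right have the same parity and any walk can be lengthened by $2$. In particular, the components of a product of bigraphs are the products of their components.

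For a graph or bigraph $X$, let $X^\flat$ be its quotient with respect to the twin classes. These classes are finite, $X^\flat$ is twin-free, and $X$ is determined by $X^\flat$ and the size of each class. In both $P\otimes Q$ and $X\times Y$, the neighbourhood of a pair is the product of the neighbourhoods of its entries. Hence the twin classes of either product are the products of twin classes of the factors, and
\begin{equation}\label{eq:twins}
(P\otimes Q)^\flat=P^\flat\otimes Q^\flat,\qquad (X\times Y)^\flat=X^\flat\times Y^\flat .
\end{equation}

The next lemma is an analogue for bigraphs of McKenzie's strict refinement theorem \cite{McK}. The idea of encoding a decomposition by a binary operation comes from \cite{CJT,McK}. We give a direct proof.

\begin{lemma}\label{lem:refine}
Let $\Gamma$ be a connected twin-free bigraph with two decompositions $\Gamma=P\otimes Q=R\otimes S$. Then there are decompositions $R=R'\otimes R''$ and $S=S'\otimes S''$ such that the $P$-partition of $\Gamma$ is its $(R'\otimes S')$-partition and the $Q$-partition is its $(R''\otimes S'')$-partition.
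\end{lemma}

\begin{proof}
All four factors are connected and twin-free. For vertices $x,y$ on the same side of $\Gamma$, let $x*y$ be the vertex that has the $R$-coordinate of $x$ and the $S$-coordinate of $y$. From the definition and \eqref{eq:dist} we obtain:
\begin{enumerate}[(a)]
\item $x*x=x$ and $(x*y)*(y*x)=x$;
\item if $x\sim x'$ and $y\sim y'$, then $x*y\sim x'*y'$;
\item $d(x*y,y*x)=d(x,y)$.
\end{enumerate}

{\em Step 1. If $x$ and $y$ have the same $P$-coordinate, then so does $x*y$.}

In this step, pairs refer to the decomposition $P\otimes Q$. We use induction on the even number $m=d(x,y)$, for both sides at once. The case $m=0$ is (a). Let $x=(p,q)$ and $y=(p,q')$ with $d(q,q')=m\geq2$. Put $u=x*y$ and $v=y*x$, and let $p_1$ be the $P$-coordinate of $u$. Since $P$ is twin-free, it is enough to show that $N(p_1)=N(p)$.

Choose $s\sim q$ and $s'\sim q'$ with $d(s,s')=m-2$, and let $b\in N(p)$. By induction there are $t,t'$ such that
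\[
(b,s)*(b,s')=(b,t),\qquad (b,s')*(b,s)=(b,t').
\]
By (c) we have $d(t,t')=m-2$, and by (b) we have $(b,t)\sim u$ and $(b,t')\sim v$. In particular $b\in N(p_1)$. Hence $N(p)\subseteq N(p_1)$.

Now fix such $b,t,t'$ and let $a\in N(p_1)$. Then $(a,t)\sim u$. Put
\[
w=(a,t)*(b,t'),\qquad w'=(b,t')*(a,t).
\]
By (a) and (b), $w\sim u*v=x$ and $w'\sim v*u=y$. So the $P$-coordinates of $w$ and $w'$ are adjacent to $p$. As $a$ and $b$ have the common neighbour $p_1$, property (c) gives
\[
d(w,w')=d((a,t),(b,t'))\leq\max\{2,m-2\}\leq m.
\]
The $Q$-coordinates of $w$ and $w'$ therefore have neighbours $r$ and $r'$, respectively, with $d(r,r')\leq m-2$. Then $w\sim(p,r)$ and $w'\sim(p,r')$, so
\[
(a,t)=w*w'\sim(p,r)*(p,r').
\]
By induction the last vertex has $P$-coordinate $p$. Thus $a\in N(p)$, which completes Step~1.

By symmetry, Step~1 also holds with $Q$ in place of $P$, and with the two decompositions interchanged. In particular, if $x$ and $y$ have the same $S$-coordinate, then so does the vertex with the $P$-coordinate of $x$ and the $Q$-coordinate of $y$. Hence the set of vertices with a given $S$-coordinate is the Cartesian product of a subset of $V(P)$ and a subset of $V(Q)$.

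\medskip
{\em Step 2. The decompositions of $R$ and $S$.}

From now on, pairs refer to $R\otimes S$. For $s\in S_i$, let $\alpha_s$ be the partition of $R_i$ in which $r$ and $r'$ share a class when $(r,s)$ and $(r',s)$ have the same $P$-coordinate. Define $\beta_s$ in the same way, using $Q$.

Let $s_0s_1$ be an edge of $S$. The vertices of $\Gamma$ with $S$-coordinate $s_0$ or $s_1$ induce a copy of $R$. By the conclusion of Step~1, this copy is $R'\otimes R''$ for some induced sub-bigraphs $R'$ of $P$ and $R''$ of $Q$. These are twin-free and have no isolated vertices, since the same is true of $R$. The $R'$-partition of $R$ is $\alpha_{s_0}\cup\alpha_{s_1}$, and the $R''$-partition is $\beta_{s_0}\cup\beta_{s_1}$.

The projection $R\to R'$ maps the neighbourhood of a vertex onto the neighbourhood of its image. As $R'$ is twin-free, $r$ and $r'$ share a class of $\alpha_{s_0}$ if and only if $N(r)$ and $N(r')$ meet the same classes of $\alpha_{s_1}$. The same holds with $s_0$ and $s_1$ exchanged. It follows that $\alpha_s=\alpha_{s'}$ whenever $s$ and $s'$ have a common neighbour. Since $S$ is connected, $\alpha_s$ depends only on the side of $s$, and the same is true of $\beta_s$.

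We thus have a decomposition $R=R'\otimes R''$ with the following property: two vertices of $\Gamma$ with equal $S$-coordinates agree in $P$ if and only if they agree in $R'$, and agree in $Q$ if and only if they agree in $R''$. Exchanging $R$ and $S$ gives a decomposition $S=S'\otimes S''$ with the corresponding property.

Finally, let $x$ and $y$ lie on the same side. By Step~1 they agree in $P$ if and only if $x$, $x*y$ and $y$ all agree in $P$. Now $x$ and $x*y$ have equal $R$-coordinates, while $x*y$ and $y$ have equal $S$-coordinates. So this happens if and only if $x$ and $y$ agree in both $S'$ and $R'$. The argument for $Q$ is the same.
\end{proof}

A connected twin-free bigraph other than $K_2$ is {\em prime} if it is not a product of two bigraphs different from $K_2$. We regard $K_2$ as the empty product.

\begin{lemma}\label{lem:primes}
Every connected twin-free bigraph $\Gamma$ is a product $F_1\otimes\dots\otimes F_m$ of finitely many primes. The set of $F_i$-partitions of $\Gamma$ does not depend on the decomposition. Consequently, for every automorphism $g$ of the graph $\Gamma$ there are a permutation $\pi$ of $\{1,\dots,m\}$ and graph isomorphisms $g_i\colon F_i\to F_{\pi(i)}$ such that
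\[
g(x)_{\pi(i)}=g_i(x_i)\qquad\text{for all $x$ and $i$.}
\]
Each $g_i$ preserves the sides if $g$ does, and reverses them otherwise.
\end{lemma}

\begin{proof}
Give an edge $uv$ the weight $\deg(u)\deg(v)$. The weight of an edge in a product is the product of the weights of its coordinates. In a connected bigraph other than $K_2$ every weight is at least $2$. This bounds the number of factors different from $K_2$ in a decomposition of $\Gamma$, so a prime decomposition exists.

We show by induction on $m$ that if $\Gamma=P\otimes Q$ with $P$ prime, then the $P$-partition is an $F_i$-partition. For $m=0$ there is no such $P$. Otherwise, apply Lemma~\ref{lem:refine} with $R=F_1$ and $S=F_2\otimes\dots\otimes F_m$. Passing to quotients gives $P\cong R'\otimes S'$, so exactly one of $R'$ and $S'$ is $K_2$. If $S'=K_2$, then $R''=K_2$ because $F_1$ is prime, and the $P$-partition is the $F_1$-partition. If $R'=K_2$, then $S'\cong P$, and we apply the induction hypothesis to $S=S'\otimes S''$.

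So any two prime decompositions give the same set of partitions. Distinct factors of one decomposition give distinct partitions. An automorphism $g$ carries a prime decomposition to another one, possibly after exchanging the sides of all the factors. Hence $g$ permutes the $F_i$-partitions, and the $g_i$ are the maps induced on the quotients.
\end{proof}

We next account for twins. A connected bigraph $P$ is {\em uniform} if, for $i=0,1$, all twin classes in $P_i$ have the same size $a_i$. In this case $P\cong P^\flat\otimes K_{a_0,a_1}$. Since the sizes of twin classes multiply, a product of two connected bigraphs is uniform if and only if both factors are.

Let $\mathcal A$ be the direct sum of $\mathbb R^2$ and the free abelian group on the isomorphism classes of prime bigraphs. This group is torsion-free. For uniform $P$ with $P^\flat=F_1\otimes\dots\otimes F_m$, put
\[
[P]=(\log a_0,\ \log a_1;\ F_1+\dots+F_m)\in\mathcal A,
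\]
and let
\[
\sigma(P)=[P]+[P^T],\qquad \delta(P)=[P]-[P^T].
\]
By Lemma~\ref{lem:primes} and \eqref{eq:twins}, these are well defined and additive with respect to $\otimes$, and $P\cong Q$ if and only if $[P]=[Q]$. Hence $P$ is self-dual if and only if $\delta(P)=0$. Also, $P$ and $Q$ are isomorphic as graphs if and only if $\sigma(P)=\sigma(Q)$ and $\delta(P)=\pm\delta(Q)$.

For a connected bigraph $P$, let $\Aut^+(P)$ be the group of automorphisms that preserve the sides, and let $e(P)$ be the number of its orbits on edges. We call $P$ {\em side-transitive} if $\Aut^+(P)$ is transitive on each side. Every automorphism of $P$ preserves or reverses the sides, which gives the following facts.
\begin{itemize}
\item $P$ is vertex-transitive if and only if it is side-transitive and self-dual.
\item $P$ is arc-transitive if and only if $e(P)=1$ and $P$ is self-dual.
\item $P$ is edge-transitive if and only if either $e(P)=1$, or $e(P)=2$ and some side-reversing automorphism exchanges the two orbits.
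\end{itemize}
An edge-transitive $P$ is either vertex-transitive or has two vertex orbits, which are then its sides. In both cases it is side-transitive, and hence uniform.

\begin{lemma}\label{lem:orbits}
Let $\Gamma$ be a uniform bigraph, and let $\Gamma^\flat=F_1\otimes\dots\otimes F_m$ with all $F_i$ prime.
\begin{enumerate}[(i)]
\item $e(\Gamma)=1$ if and only if $e(F_i)=1$ for all $i$.
\item $e(\Gamma)=2$ if and only if $e(F_i)=2$ for one index $i$ and $e(F_j)=1$ for all $j\neq i$.
\item $\Gamma$ is side-transitive if and only if every $F_i$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\Aut^+(\Gamma^\flat)$ lifts to $\Gamma$, and every permutation that fixes each twin class is an automorphism. So we may assume that $\Gamma=\Gamma^\flat$. Identify the factors that are isomorphic as bigraphs, and let $m_F$ be the multiplicity of the prime $F$.

An edge of $\Gamma$ is a tuple of edges of the factors. By Lemma~\ref{lem:primes}, two such tuples lie in the same orbit of $\Aut^+(\Gamma)$ exactly when, for each $F$ and each edge orbit $O$ of $\Aut^+(F)$, they have equally many entries in $O$. Therefore
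\[
e(\Gamma)=\prod_F\binom{e(F)+m_F-1}{m_F},
\]
where the product is over the primes that occur, and is infinite if some $e(F)$ is. The term belonging to $F$ is $1$ if $e(F)=1$, is $2$ if $e(F)=2$ and $m_F=1$, and is at least $3$ otherwise. This proves (i) and (ii). The same count for the vertices of each side proves (iii).
\end{proof}

We close this section with two standard reductions for circulants.

\begin{lemma}\label{lem:reduce}
For a finite graph $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is a circulant;
\item the components of $X$ are pairwise isomorphic circulants;
\item the twin classes of $X$ all have the same size and $X^\flat$ is a circulant.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $\Cay(\ZZ_n,S)$ are the cosets of $\langle S\rangle$, and its twin classes are the cosets of $\{t:S+t=S\}$. So (i) implies (ii) and (iii). Conversely, $k$ disjoint copies of $\Cay(\ZZ_n,S)$ form the graph $\Cay(\ZZ_{kn},kS)$. Replacing each vertex of $\Cay(\ZZ_n,S)$ by $k$ twins gives $\Cay(\ZZ_{kn},\widetilde S)$, where $\widetilde S$ is the preimage of $S$ under reduction modulo $n$.
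\end{proof}

\section{Main results}

We begin with a product of two connected bigraphs.

\begin{lemma}\label{lem:key}
Let $P$ and $Q$ be connected bigraphs, at least one of which is self-dual. Then $P\otimes Q$ is edge-transitive if and only if $P$ and $Q$ are edge-transitive and at least one of them is arc-transitive.
\end{lemma}

\begin{proof}
Suppose that $P$, say, is arc-transitive and that $Q$ is edge-transitive. Let $(a,b)$ and $(a',b')$ be edges of $P\otimes Q$, written as pairs of edges. Choose an automorphism $h$ of $Q$ taking $b$ to $b'$. The edge $a$ can be taken to $a'$ both by a side-preserving and by a side-reversing automorphism of $P$. Choose such an automorphism $f$ of the same kind as $h$. Then $(f,h)$ is an automorphism of $P\otimes Q$ taking $(a,b)$ to $(a',b')$.

Conversely, suppose that $\Gamma=P\otimes Q$ is edge-transitive. Then $\Gamma$, $P$ and $Q$ are uniform. Combine prime decompositions of $P^\flat$ and $Q^\flat$ into a decomposition $\Gamma^\flat=F_1\otimes\dots\otimes F_m$. If $e(\Gamma)=1$, then $e(P)=e(Q)=1$ by Lemma~\ref{lem:orbits}. So both factors are edge-transitive, and a self-dual one is arc-transitive.

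We may therefore assume that $e(\Gamma)=2$ and that a side-reversing automorphism exchanges the two orbits. It induces an automorphism $g$ of $\Gamma^\flat$ with the same property. By Lemma~\ref{lem:orbits} we may assume that $e(F_1)=2$ and $e(F_i)=1$ for $i>1$. The orbit of an edge under $\Aut^+(\Gamma^\flat)$ is then determined by the orbit of its first coordinate under $\Aut^+(F_1)$. Write $g$ as in Lemma~\ref{lem:primes}. Since $e(F_{\pi(1)})=e(F_1)$, we have $\pi(1)=1$. So $g_1$ is a side-reversing automorphism of $F_1$ that exchanges its two edge orbits. Hence $F_1$ is edge-transitive and self-dual.

As $\Gamma$ is self-dual, $\delta(P)+\delta(Q)=0$. One summand is zero by hypothesis, so both $P$ and $Q$ are self-dual. We may now assume by symmetry that $F_1$ is a factor of $P^\flat$. Then $P\cong F_1\otimes C$ for a uniform bigraph $C$, and $\delta(C)=\delta(P)-\delta(F_1)=0$. Lemma~\ref{lem:orbits} gives $e(C)=e(Q)=1$. Thus $C$ and $Q$ are arc-transitive, and $P$ is edge-transitive by the first paragraph of the proof.
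\end{proof}

The next lemma allows us to pass to components. We choose the sides of $Y$ arbitrarily and use the identification \eqref{eq:main}.

\begin{lemma}\label{lem:components}
Let $X$ be a graph and let $Y$ be a bigraph. Consider the following condition.
\begin{quote}
$(*)$ The components of $B(X)$ are pairwise isomorphic as graphs, and so are the components of $Y$. In at least one of $B(X)$ and $Y$, all components are self-dual.
\end{quote}
If $(*)$ holds, then the components of $X\times Y$ are pairwise isomorphic as graphs. The converse is true provided that the components of $X\times Y$ are uniform.
\end{lemma}

\begin{proof}
The components of $X\times Y$ are the bigraphs $P\otimes Q$, where $P$ is a component of $B(X)$ and $Q$ is a component of $Y$. If $P$ is self-dual, then $P\otimes Q^T\cong(P\otimes Q)^T$, and similarly if $Q$ is self-dual. This gives the first assertion.

For the converse, all the $P$ and $Q$ are uniform. There are $s,c\in\mathcal A$ such that
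\[
\sigma(P)+\sigma(Q)=s,\qquad \delta(P)+\delta(Q)=\pm c
\]
for all $P$ and $Q$. So $\sigma$ is constant on the components of $B(X)$, and also on those of $Y$. As $B(X)$ is self-dual, $P^T$ is isomorphic to one of its components. Hence
\[
-\delta(P)+\delta(Q)=\pm\bigl(\delta(P)+\delta(Q)\bigr).
\]
Since $\mathcal A$ is torsion-free, for every pair $P,Q$ we have $\delta(P)=0$ or $\delta(Q)=0$. Thus $\delta$ vanishes on all components of one of $B(X)$ and $Y$, and takes only the values $\pm c$ on the components of the other. This is $(*)$.
\end{proof}

We can now prove Conjecture~\ref{conj} in its general form.

\begin{restA}
Let $X$ be a graph and let $Y$ be a bipartite graph. Then $X\times Y$ is edge-transitive if and only if $B(X)$ and $Y$ are edge-transitive and at least one of them is arc-transitive.
\end{restA}

\begin{proof}
A graph without isolated vertices is vertex-, edge- or arc-transitive exactly when its components are pairwise isomorphic and have the same property. Let $P$ be a component of $B(X)$ and let $Q$ be a component of $Y$.

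If $X\times Y$ is edge-transitive, then its components are uniform and pairwise isomorphic as graphs. So $(*)$ holds by Lemma~\ref{lem:components}. By Lemma~\ref{lem:key}, $P$ and $Q$ are edge-transitive and one of them is arc-transitive. By $(*)$, the same is true of $B(X)$ and $Y$.

Conversely, the stated conditions imply $(*)$, because a connected arc-transitive bigraph is self-dual. The components of $X\times Y$ are then pairwise isomorphic as graphs by Lemma~\ref{lem:components}, and edge-transitive by Lemma~\ref{lem:key}.
\end{proof}

For finite graphs, the statement on vertex-transitivity in the following theorem is due to Hammack and Imrich \cite{HI}.

\begin{theorem}\label{thm:vertex}
Let $X$ be a graph and let $Y$ be a bipartite graph. Then $X\times Y$ is vertex-transitive if and only if $B(X)$ and $Y$ are, and it is arc-transitive if and only if $B(X)$ and $Y$ are.
\end{theorem}

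\begin{proof}
Either side of either equivalence implies that all components involved are uniform and, using Lemma~\ref{lem:components}, that $(*)$ holds. So it suffices to compare $P\otimes Q$ with $P$ and $Q$, where $P$ and $Q$ are uniform and one of them is self-dual. Since $\delta$ is additive, $P\otimes Q$ is self-dual if and only if both factors are. By Lemma~\ref{lem:orbits}, $P\otimes Q$ is side-transitive if and only if both factors are, and $e(P\otimes Q)=1$ if and only if $e(P)=e(Q)=1$.
\end{proof}

\begin{remark}
Local finiteness cannot be omitted from Theorems~\ref{thm:edge} and~\ref{thm:vertex}. We adapt a device that is familiar for weak Cartesian products (see \cite{HIK}). Let $X$ be any finite connected non-bipartite graph, and let $F=B(X)$. Choose a sequence of edges $a_nb_n$ of $F$, with $a_n\in F_0$, in which every edge occurs infinitely often. Let $Y_0$ be the set of sequences in $F_0$ that differ from $(a_n)$ in finitely many places, and define $Y_1$ likewise from $F_1$ and $(b_n)$. With coordinatewise adjacency, this gives a countable connected bigraph $Y$ in which all degrees are infinite.

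Every edge of $Y$ is a sequence that contains each edge of $F$ infinitely often. So any edge can be taken to any other by a permutation of the coordinates, and such a permutation preserves $Y$. For the same reason, $Y$ does not depend on the initial sequence, up to isomorphism. Hence $Y^T\cong Y$ and $F\otimes Y\cong Y$. Thus $X\times Y$ is arc-transitive, whatever $X$ is.
\end{remark}

We now turn to circulants. The first step is to show that a full cycle cannot move the prime factors.

\begin{lemma}\label{lem:cycle}
Let $\Gamma=F_1\otimes\dots\otimes F_m$ be a product of finite primes. Suppose that $h\in\Aut^+(\Gamma)$ acts on each side as a single cycle. Then $h$ preserves every $F_i$-partition. Moreover, both sides of $F_i$ have the same size $n_i\geq3$, and the $n_i$ are pairwise coprime.
\end{lemma}

\begin{proof}
Write $h$ as in Lemma~\ref{lem:primes}. Let $\Lambda$ be the product of the factors in a cycle of $\pi$ of length $t$, and let $F$ be one of these factors. Then $h$ induces an automorphism of $\Lambda$ that is a single cycle on each side. Its $t$-th power acts coordinatewise. Its actions on the $t$ factors are all conjugate, by the isomorphisms $h_j$, to one automorphism $k$ of $F$.

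Suppose that a side of $F$ has $a$ vertices and that $k$ has $c$ cycles on it. On the corresponding side of $\Lambda$, the map $h^t$ has at least $c^t$ and at most $t$ cycles. Hence $c=1$. All these cycles of $h^t$ then have length $a$, so $a^t\leq ta$.

The automorphism $k^a$ fixes one side of $F$ pointwise, so it is trivial because $F$ is twin-free. Thus the size of the other side divides $a$, and by symmetry both sides have size $a$. As $k$ is transitive on each side, $F$ is regular. A connected regular bigraph with sides of size $1$ or $2$ is $K_2$ or $K_{2,2}$, and neither is prime. So $a\geq3$, and $a^{t-1}\leq t$ forces $t=1$.

Finally, a coordinatewise product of cycles is a single cycle only if their lengths are pairwise coprime.
\end{proof}

\begin{theorem}\label{thm:factors}
Let $X$ and $Y$ be finite connected graphs.
\begin{enumerate}[(i)]
\item If neither is bipartite, then $X\times Y$ is a circulant if and only if $X$ and $Y$ are circulants and $\gcd(\rho(X),\rho(Y))=1$.
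\item If $Y$ is bipartite, then $X\times Y$ is a circulant if and only if $B(X)$ and $Y$ are circulants and $\gcd(\rho(B(X)),\rho(Y))=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The twin classes of $X\times Y$ have a common size if and only if this holds in each factor. By \eqref{eq:twins} and Lemma~\ref{lem:reduce}, we may assume that $X$ and $Y$ are twin-free. The condition is sufficient, since the coordinatewise product of two full cycles of coprime lengths is a full cycle.

Conversely, let $g\in\Aut(X\times Y)$ be a full cycle. The map $(z,i)\mapsto(g(z),i)$ acts as a single cycle on each side of the connected twin-free bigraph $B(X\times Y)=B(X)\otimes B(Y)$. Apply Lemma~\ref{lem:cycle} to the decomposition obtained by combining prime decompositions of $B(X)$ and $B(Y)$. It shows that $g=(g',g'')$ with $g'\in\Aut(X)$ and $g''\in\Aut(Y)$. Then $g'$ and $g''$ are full cycles of coprime lengths.

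(ii) Either condition implies that $B(X)$ and $Y$ are vertex-transitive, by Theorem~\ref{thm:vertex}, so we assume this. Let $P$ be a component of $B(X)$. Then $B(X)$ is a union of copies of $P$, and $X\times Y$ is a union of copies of $P\otimes Y$. In each of $P$, $Y$ and $P\otimes Y$, the twin classes have a common size. Let $2a$ and $2b$ be the orders of $P^\flat$ and $Y^\flat$. By Lemma~\ref{lem:reduce}, we must show that $\Gamma=P^\flat\otimes Y^\flat$ is a circulant if and only if $P^\flat$ and $Y^\flat$ are circulants and $\gcd(a,b)=1$.

An automorphism of a finite connected bigraph is a full cycle exactly when it reverses the sides and its square is a single cycle on each side. So if $\gcd(a,b)=1$, then full cycles of $P^\flat$ and $Y^\flat$ combine to a full cycle of $\Gamma$.

Conversely, let $g\in\Aut(\Gamma)$ be a full cycle. Combine prime decompositions of $P^\flat$ and $Y^\flat$, and apply Lemma~\ref{lem:cycle} to $g^2$. The numbers $n_i$ are pairwise coprime, so $\gcd(a,b)=1$. They are also distinct, so $g$ itself preserves every $F_i$-partition by Lemma~\ref{lem:primes}. Hence $g$ induces automorphisms of $P^\flat$ and $Y^\flat$, and these are full cycles.
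\end{proof}

It remains to decide when the canonical double cover of a circulant is a circulant.

\begin{lemma}\label{lem:cover}
Let $X$ be a connected non-bipartite circulant. Then $B(X)$ is a circulant if and only if $\rho(X)$ is odd. In that case $\rho(B(X))=2\rho(X)$.
\end{lemma}

\begin{proof}
By \eqref{eq:twins} and Lemma~\ref{lem:reduce}, we may assume that $X$ is twin-free of order $n=\rho(X)$. Then $B(X)$ is connected and twin-free of order $2n$. If $n$ is odd, then $B(X)$ is a product of circulants of coprime orders, and so is a circulant.

Let $n$ be even, and suppose that $B(X)$ is isomorphic to $\Cay(\ZZ_{2n},T)$. This graph is connected and bipartite, so translation by $1$ reverses its sides and all elements of $T$ are odd. Let $\omega$ be a primitive $2n$-th root of unity. The eigenvalues of $B(X)$ are the numbers $\lambda_j=\sum_{t\in T}\omega^{jt}$. They are also, up to sign, the eigenvalues of $X$, so they lie in $\mathbb Q(\omega^2)$.

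As $n$ is even, $n+1$ is coprime to $2n$. So there is an automorphism of $\mathbb Q(\omega)$ with $\omega\mapsto\omega^{n+1}=-\omega$. It fixes $\omega^2$ and takes $\lambda_j$ to $(-1)^j\lambda_j$. Hence $\lambda_j=0$ for all odd $j$, and Fourier inversion gives $T+n=T$. Thus the vertices $0$ and $n$ are twins, a contradiction.
\end{proof}

\begin{restB}
Let $X$ and $Y$ be circulants. Then $X\times Y$ is a circulant if and only if either $\gcd(\rho(X),\rho(Y))=1$, or $X$ and $Y$ are both bipartite and $\gcd(\rho(X),\rho(Y))=2$.
\end{restB}

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that $X$ and $Y$ are connected. If neither is bipartite, the assertion is Theorem~\ref{thm:factors}(i). So suppose that $Y$ is bipartite, in which case $\rho(Y)$ is even.

If $X$ is also bipartite, then $\rho(X)$ is even and $B(X)$ consists of two copies of $X$. Thus $B(X)$ is a circulant with $\rho(B(X))=\rho(X)$, and the assertion is Theorem~\ref{thm:factors}(ii).

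If $X$ is not bipartite, then Theorem~\ref{thm:factors}(ii) and Lemma~\ref{lem:cover} show that $X\times Y$ is a circulant if and only if $\rho(X)$ is odd and $\gcd(2\rho(X),\rho(Y))=2$. Since $\rho(Y)$ is even, this is equivalent to $\gcd(\rho(X),\rho(Y))=1$.
\end{proof}

As the path with two loops shows, $B(X)$ can be a circulant when $X$ is not. Theorem~\ref{thm:factors}(ii) therefore leads to the following question.

\begin{problem}
Give an explicit description of the connected graphs $X$ for which $B(X)$ is a circulant.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BH} I.~Broere and J.~H.~Hattingh, Products of circulant graphs, {\em Quaestiones Math.} {\bf 13} (1990), 191--216.

\bibitem{CJT} C.~C.~Chang, B.~J\'onsson and A.~Tarski, Refinement properties for relational structures, {\em Fund. Math.} {\bf 55} (1964), 249--281.

\bibitem{GS} J.~C.~George and R.~S.~Sanders, When is a tensor product of circulant graphs circulant?, arXiv preprint (1999).

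\bibitem{HI} R.~H.~Hammack and W.~Imrich, Vertex-transitive direct products of graphs, {\em Electron. J. Combin.} {\bf 25} (2018), Paper 2.10.

\bibitem{Handbook} R.~Hammack, W.~Imrich and S.~Klav\v zar, {\em Handbook of Product Graphs}, 2nd ed., CRC Press, 2011.

\bibitem{HIK} R.~H.~Hammack, W.~Imrich and S.~Klav\v zar, Edge-transitive products, {\em J. Algebraic Combin.} {\bf 43} (2016), 837--850.

\bibitem{McK} R.~McKenzie, Cardinal multiplication of structures with a reflexive relation, {\em Fund. Math.} {\bf 70} (1971), 59--101.

\bibitem{WG} X.~Wang and X.~Gao, Stability of nontrivial graph pairs, arXiv:2606.02203.

\bibitem{WQX} X.~Wang, Y.-L.~Qin and B.~Xia, The existence of unexpected automorphisms in direct product graphs, arXiv:2509.26170.

\end{thebibliography}
\end{document}
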